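\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\0}{\mathtt{0}}
\newcommand{\1}{\mathtt{1}}
\newcommand{\F}{\mathcal F}
\newcommand{\step}[1]{\smallskip\noindent{\small\bfseries #1}}
\DeclareMathOperator{\nuc}{nuc}

\begin{document}

\title{Words with few unbordered conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every $k$ and every alphabet, we give an inductive characterization of primitive words with at most $k$ unbordered conjugates, and we count them up to a constant factor in the exponent. We describe explicitly the words with the fewest unbordered conjugates on three or more letters, and we show that three unbordered conjugates, unlike two, do not bound the palindromic length.
\end{abstract}
\subjclass{68R15}
\keywords{unbordered words, local periods, duplications, palindromes}

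\maketitle

A primitive word containing $d$ distinct letters has at least $d$ unbordered conjugates, because each letter begins the Lyndon conjugate for a suitable order. Holub and M\"uller \cite{HM} characterized the binary words with exactly two unbordered conjugates, which they call \emph{fully bordered}, and deduced that these words are products of two palindromes. We remove the restrictions both on the alphabet and on the number of conjugates. We show that the number of unbordered conjugates never increases when the square giving the largest nontrivial local period is replaced by its root (Theorem~\ref{thm:red}). The same argument yields an inductive characterization of primitive words with at most $k$ unbordered conjugates, for all $k$ (Theorem~\ref{thm:main}). As an application, we find all words on $d\geq 3$ letters that attain the minimum $d$ (Theorem~\ref{thm:min}). They are products of $d$ palindromes up to conjugation. This property does not survive one step above the minimum: a binary word with three unbordered conjugates can have nearly the largest palindromic length possible (Theorem~\ref{thm:pal}). Finally, we determine the order of the logarithm of the number of our words in the whole range of parameters (Theorem~\ref{thm:count}), and its asymptotics for fully bordered words (Theorem~\ref{thm:two}).

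The closest earlier work is \cite{HM}. From it we take the plan of shortening a word by deleting a repeated factor, and the words used in our lower bound on the count. Harju and Nowotka studied binary words with many unbordered conjugates \cite{HN04} and the patterns of bordered conjugates over larger alphabets \cite{HN08}. Clokie, Gabric and Shallit \cite{CGS} determined the maximum for binary words of each length and showed that every value from two up to the maximum occurs. Their proof uses a special case in which duplicating a letter preserves the number of unbordered conjugates. For generation of words by duplications in general, see \cite{ABFJ}. Two limitations of our results should be mentioned. Our inductive rule includes an overlap test around the duplicated factor, so it is less explicit than the rules of \cite{HM} for $k=2$. Also, we do not determine the constant in the exponent of the count for $k\geq 3$.

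\section{Preliminaries}

Words are taken over an arbitrary finite alphabet, and logarithms are to base two. The words $uv$ and $vu$ are \emph{conjugate}. A \emph{border} of a word is a nonempty proper prefix that is also a suffix. An \emph{unbordered} word $r$ has no period smaller than $|r|$, and the same is then true of every word containing $r$. A nonempty word is \emph{primitive} if it is not a power of a shorter word, which happens exactly when it has an unbordered conjugate. We write $\nuc(w)$ for the number of unbordered conjugates of $w$.

Let $w$ be a word of length $n\geq 1$. A \emph{cyclic factor} of $w$ is a factor of the bi-infinite word $\cdots www\cdots$. A \emph{point} of $w$ is a place between two consecutive letters of this bi-infinite word, taken modulo $n$. We identify the points of conjugate words in the obvious way. The \emph{local root} at a point is the shortest nonempty word $r$ such that $rr$ is centered there, and $|r|$ is the \emph{local period}. If the conjugate starting at the point is bordered, then $r$ is its shortest border and $|r|\leq n/2$. Otherwise $r$ is that conjugate, and we call the point \emph{unbordered}. In both cases $r$ is unbordered. The number of unbordered points is $\nuc(w)$. If $w$ is a power of a primitive word $z$, then its largest local period is $|z|$.

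For $q\geq 0$, let $M_q(w)$ be the set of points with local period greater than $q$, and put $\nu_q(w)=|M_q(w)|$. Thus $\nu_0(w)=n$. If $q<n$, then $M_q(w)$ contains all unbordered points, and if moreover $q\geq\lfloor n/2\rfloor$, it contains no others. We say that $u$ \emph{meets} $v$ if some nonempty suffix of $u$ is a prefix of $v$. A point lies outside $M_q(w)$ if and only if the word formed by the $q$ letters before it meets the word formed by the $q$ letters after it.

Two words are \emph{prefix (suffix) comparable} if one is a prefix (suffix) of the other. We need the Critical Factorization Theorem of C\'esari, Vincent and Duval, see \cite[Chapter 8]{Lothaire}.

\begin{lemma}\label{lem:cft}
Let $u$ be a word with $|u|\geq 2$ and least period $p$. Then $u=st$ for nonempty $s$ and $t$ such that every nonempty word which is suffix comparable with $s$ and prefix comparable with $t$ has length at least $p$.
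\end{lemma}

\begin{lemma}\label{lem:block}
Let $q\geq 1$. If an occurrence of a nonempty cyclic factor $u$ of $w$ has no interior point in $M_q(w)$, then $u$ has a period at most $q$.
\end{lemma}
\begin{proof}
This is trivial if $|u|=1$. Otherwise apply Lemma~\ref{lem:cft} to the local root of $w$ at the point between $s$ and $t$.
\end{proof}

The following observation is the source of all our reductions.

\begin{lemma}\label{lem:meet}
Let $s$ be a suffix of $L$ and let $t$ be a prefix of $R$. If $L$ meets $ts$ and $ts$ meets $R$, then $L$ meets $R$.
\end{lemma}
\begin{proof}
Let $y$ be a nonempty suffix of $L$ and prefix of $ts$, and let $z$ be a nonempty suffix of $ts$ and prefix of $R$. If $|y|\leq|t|$, then $y$ is a prefix of $R$. If $|z|\leq|s|$, then $z$ is a suffix of $L$. In the remaining case $|y|+|z|>|ts|$, so $y$ and $z$ overlap in $ts$. Their common part is a suffix of $y$, hence of $L$, and a prefix of $z$, hence of $R$.
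\end{proof}

\section{Words with few unbordered conjugates}

Let $r$ and $x$ be nonempty words and let $p=|r|$. We compare $rx$ with $rrx$. The \emph{inner} points of $rx$ are those given by factorizations $r=st$ with nonempty $s$ and $t$. The other $|x|+1$ points are \emph{outer}. The points of $rrx$ are the outer points, a \emph{first} and a \emph{second copy} of each inner point, and the center of $rr$. For an inner point $r=st$, let $L_s$ be the suffix of $rxs$ of length $p$, and let $R_t$ be the prefix of $txr$ of length $p$. Both are cyclic factors of $rx$.

\begin{lemma}\label{lem:dup}
With this notation:
\renewcommand{\theenumi}{\alph{enumi}}
\begin{enumerate}
\item\label{d1} An outer point has the same $p$ letters on each side in $rx$ as in $rrx$. The center of $rr$ is not in $M_p(rrx)$.
\item\label{d2} The first copy of the point $r=st$ is in $M_p(rrx)$ if and only if $L_s$ does not meet $ts$. The second copy is in $M_p(rrx)$ if and only if $ts$ does not meet $R_t$.
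\item\label{d3} We have $\nu_p(rx)\leq\nu_p(rrx)$. The inequality is strict if both copies of some inner point are in $M_p(rrx)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item \eqref{d1} is clear. The $p$ letters before and after the point $r=st$ are $(L_s,R_t)$ in $rx$. For its first copy they are $(L_s,ts)$, and for its second copy they are $(ts,R_t)$. This gives \eqref{d2}. By Lemma~\ref{lem:meet}, every inner point in $M_p(rx)$ has at least one copy in $M_p(rrx)$. Together with \eqref{d1}, this gives \eqref{d3}.
\end{proof}

\begin{lemma}\label{lem:step}
Let $r$ be the local root of $w$ at some point, let $p=|r|$, and suppose that $\nu_p(w)\geq 1$. Then the square centered at this point begins a conjugate $rrx$ of $w$ with $x$ nonempty, and
\[1\leq\nu_p(rx)\leq\nu_p(w).\]
\end{lemma}
\begin{proof}
Since $\nu_p(w)\geq1$, we have $p<|w|$, hence $2p\leq|w|$. For the same reason $w$ is not conjugate to a power of $r$. In particular, $x$ is nonempty. The upper bound is Lemma~\ref{lem:dup}\eqref{d3}. If $\nu_p(rx)=0$, then $rx$ is a power of a word $z$ with $|z|\leq p$. As $r$ is unbordered, $z=r$. Then $rrx$ is a power of $r$, a contradiction.
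\end{proof}

We can now prove the counterpart, for arbitrary words, of the reduction in \cite[Theorem 1]{HM}.

\begin{theorem}\label{thm:red}
Let $w$ be a primitive word with a bordered conjugate. Let $r$ be a longest local root of $w$ among those shorter than $w$, and let $rrx$ be a conjugate of $w$ given by Lemma~\ref{lem:step}. Then $rx$ is primitive and $\nuc(rx)\leq\nuc(w)$.
\end{theorem}
\begin{proof}
Let $p=|r|$. By the choice of $r$ we have $\nu_p(w)=\nuc(w)\geq1$, and Lemma~\ref{lem:step} gives $\nuc(rx)\leq\nu_p(rx)\leq\nuc(w)$.

Suppose that $rx=z^j$ with $z$ primitive and $j\geq2$. Since $\nu_p(rx)\geq1$, we have $|z|>p$. Let $h$ be the longest prefix of $zzz\cdots$ with period $p$, and let $c$ be the next letter. We have $|h|<2|z|$, because $zz$ contains an unbordered conjugate of $z$. So $h$ is a prefix of $rx$. It begins with $r$ and has period $p$, so it is a prefix of $rh$, and therefore of $rrx$. Consequently $z^jh=rxh$ is a cyclic factor of $w$.

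For $0\leq i\leq|h|$, the position $(j-1)|z|+i$ of $z^jh$ is the center of a square of length $2|z|$ contained in $z^jh$. The local period of $w$ there is thus less than $|w|$, hence at most $p$. The corresponding short square also lies in $z^jh$, which is a prefix of $zzz\cdots$. This shows that no interior point of the prefix $hc$ of $zzz\cdots$ is in $M_p(z^j)$. By Lemma~\ref{lem:block}, the word $hc$ has a period at most $p$. It contains the unbordered word $r$, so it has period $p$. This contradicts the choice of $h$.
\end{proof}

The choice of the square matters. The word $\mathtt{0010011011}$ has two unbordered conjugates, whereas $\mathtt{001001011}$ has three.

Reversing the reduction leads to the following definition. We consider triples $(w,M,q)$, where $M$ is a set of points of $w$, called \emph{marks}, and $q\geq0$ is an integer. For $k\geq1$, let $\F_k$ be the smallest set of such triples satisfying these conditions:
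\begin{enumerate}
\item\label{f1} If $1\leq|w|\leq k$ and $M$ consists of all points of $w$, then $(w,M,0)\in\F_k$.
\item\label{f2} If $(w,M,q)\in\F_k$ and $w'$ is a conjugate of $w$, then $(w',M,q)\in\F_k$, with the marks rotated along with the word.
\item\label{f3} Let $(rx,M,q)\in\F_k$, where $r$ and $x$ are nonempty, $r$ is unbordered and $|r|\geq q$. Let $M'$ consist of
\begin{itemize}
\item the outer points belonging to $M$,
\item the first copies of those points $r=st$ for which $L_s$ does not meet $ts$,
\item the second copies of those points $r=st$ for which $ts$ does not meet $R_t$.
\end{itemize}
If $|M'|\leq k$, then $(rrx,M',|r|)\in\F_k$.
\end{enumerate}

Thus one starts from at most $k$ letters and duplicates unbordered factors in order of nondecreasing length, never using more than $k$ marks. Marks outside the duplicated factor are inherited, and the new ones depend only on $r$ and the $|r|$ letters on each side of it. For example, duplicating both letters of $\mathtt{01}$ gives $\mathtt{0011}$ with two marks. Duplicating its factor $\mathtt{01}$ then gives $\mathtt{001011}$ with three marks.

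\begin{theorem}\label{thm:main}
A primitive word $w$ has at most $k$ unbordered conjugates if and only if $(w,M,q)\in\F_k$ for some $M$ and $q$. Every such $M$ contains the set of unbordered points of $w$, and $M$ can be chosen equal to this set.
\end{theorem}
\begin{proof}
Every $(w,M,q)\in\F_k$ satisfies $|M|\leq k$, $q<|w|$ and $M_q(w)\subseteq M$. Indeed, this holds in \eqref{f1} and is preserved by \eqref{f2}. In \eqref{f3} we have $M_{|r|}(rx)\subseteq M_q(rx)\subseteq M$, and Lemma~\ref{lem:dup} gives $M_{|r|}(rrx)\subseteq M'$. Hence $M$ contains all unbordered points, which proves the ``if'' part.

For the converse we prove the following for all nonempty words $w$, by induction on $|w|+q$:
\[
\text{if } 1\leq\nu_q(w)\leq k, \text{ then } (w,M_q(w),q')\in\F_k \text{ for some } q'\leq q.
\]
For $q=0$ this is \eqref{f1}. If $q\geq1$ is not a local period of $w$, then $M_q(w)=M_{q-1}(w)$ and the induction hypothesis applies. Otherwise Lemma~\ref{lem:step} gives a conjugate $rrx$ of $w$ such that $r$ is unbordered, $|r|=q$ and $1\leq\nu_q(rx)\leq k$. By induction, $(rx,M_q(rx),q')\in\F_k$ with $q'\leq q$. By Lemma~\ref{lem:dup}, the set $M'$ obtained from this triple in \eqref{f3} is exactly $M_q(rrx)$, which has at most $k$ elements. Items \eqref{f3} and \eqref{f2} complete the induction.

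For a primitive word $w$ with $\nuc(w)\leq k$, take $q=|w|-1$.
\end{proof}

In particular, $\nuc(w)$ is the least $k$ for which a primitive word $w$ appears in $\F_k$. We next describe the extremal words on larger alphabets. Let $\tau(w)$ be the number of distinct cyclic factors $ab$ of $w$ in which $a$ and $b$ are different letters.

\begin{theorem}\label{thm:min}
Let $w$ be a primitive word containing exactly $d\geq2$ distinct letters. Then $\nuc(w)\geq\tau(w)\geq d$. If $d\geq3$, then $\nuc(w)=d$ if and only if $w$ is conjugate to
\begin{equation}\label{eq:runs}
a_1^{e_1}a_2^{e_2}\cdots a_d^{e_d}
\end{equation}
for some distinct letters $a_1,\dots,a_d$ and positive integers $e_1,\dots,e_d$.
\end{theorem}
\begin{proof}
Every letter is followed somewhere by a different letter, so $\tau(w)\geq d$. The word \eqref{eq:runs} has local period one at all but $d$ points. The remaining assertions follow from Claims 2 and 3 below with $q=|w|-1$. The claims do not assume that $w$ is primitive.

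\step{Claim 1.} Let $r$ be unbordered of length $p\geq2$, with last letter $a$ and first letter $b$, and let $x$ be nonempty. If $ab$ is not a cyclic factor of $rx$, then $\nu_p(rx)<\nu_p(rrx)$.

Take the factorization $r=st$ from Lemma~\ref{lem:cft}. Suppose that a nonempty word $y$ is a suffix of $L_s$ and a prefix of $ts$. Since $L_s$ does not contain $ab$, we have $|y|\leq|t|<p$. Then $y$ is a prefix of $t$ and is suffix comparable with $s$, contrary to Lemma~\ref{lem:cft}. So $L_s$ does not meet $ts$. Symmetrically, $ts$ does not meet $R_t$. The claim follows from Lemma~\ref{lem:dup}.

\step{Claim 2.} If $\nu_q(w)\geq1$, then $\nu_q(w)\geq\tau(w)$.

We use induction on $|w|+q$. The case $q=0$ is clear. If $q\geq1$ is not a local period of $w$, we pass to $q-1$. Otherwise take $rrx$ with $|r|=q$ from Lemma~\ref{lem:step}. By induction, $\nu_q(w)\geq\nu_q(rx)\geq\tau(rx)$. The cyclic factors of length two of $rrx$ are those of $rx$ together with $ab$, where $a$ and $b$ are the last and the first letter of $r$. So either $\tau(w)=\tau(rx)$, or $\tau(w)=\tau(rx)+1$ and Claim 1 applies.

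\step{Claim 3.} If $w$ contains exactly $d\geq3$ distinct letters and $\nu_q(w)=d$, then $w$ is conjugate to a word \eqref{eq:runs}.

We use the same induction. Again the only case to consider is that $w$ has a conjugate $rrx$ as in Lemma~\ref{lem:step}, with $|r|=q$. The word $rx$ contains all $d$ letters, so $\nu_q(rx)=d$ by Claim 2. By induction, $rx$ is conjugate to a word \eqref{eq:runs}. If $q=1$, then so is $w$.

Suppose that $q\geq2$. The first and the last letter of $r$ are different. By Claim 1, we can renumber the letters cyclically so that
\[
r=a_1^{f}\,a_2^{e_2}\cdots a_{d-1}^{e_{d-1}}\,a_d^{g},\qquad x=a_d^{e_d-g}a_1^{e_1-f},
\]
with $f,g\geq1$. Since $x$ is nonempty, we may assume, up to reversal, that $g<e_d$. Write $r=st$ with $s=a_1^f$. A word witnessing that $L_s$ meets $ts$, or that $ts$ meets $R_t$, would be a factor of $ts$ that begins with $a_2$ and ends with $a_1$. It would therefore contain $a_{d-1}a_d^ga_1$. It would also be a cyclic factor of $rx$, which is impossible for $g<e_d$. By Lemma~\ref{lem:dup}, $\nu_q(w)>\nu_q(rx)=d$, a contradiction.
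\end{proof}

Theorem~\ref{thm:min} and \cite[Theorem 3]{HM} show that, on every alphabet, a word with $d$ distinct letters and exactly $d$ unbordered conjugates is cut by its unbordered points into $d$ palindromes. One might hope that $\nuc(w)$ always bounds the number of palindromes needed. This fails already for binary words with three unbordered conjugates.

\begin{theorem}\label{thm:pal}
For every $m\geq1$, the word
\[w_m=(\mathtt{001011})^m\,\mathtt{00100}\,\mathtt{11011}\]
has exactly three unbordered conjugates, and none of its conjugates is a product of fewer than $2m-1$ palindromes.
\end{theorem}
\begin{proof}
Put $z=\mathtt{001011}$, $u=\mathtt{00100}$ and $v=\mathtt{11011}$. Each of $u$ and $v$ occurs exactly once cyclically in $w_m$. Hence a border of $z^muv$, $uvz^m$ or $vz^mu$ has length at most four. Comparing the first and the last four letters shows that these three words are unbordered.

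The other points between different letters are centers of short squares. Inside $u$ and $v$ these squares are $\mathtt{100}\cdot\mathtt{100}$, $\mathtt{001}\cdot\mathtt{001}$, $\mathtt{011}\cdot\mathtt{011}$ and $\mathtt{110}\cdot\mathtt{110}$. The cyclic factor $\mathtt{1011}\,z^m\,\mathtt{0010}$ has period six, which takes care of all points of $z^m$ at distance at least two from both its ends. The two remaining interior points of $z^m$ lie between equal letters. So $\nuc(w_m)=3$.

Call the second and the fifth letter of each $z$ \emph{special}. Going around $w_m$, the stretch from one special letter to the next is alternately $\mathtt{0101}$ and a word containing $\mathtt{1100}$. The word $\mathtt{1010}$ is not a cyclic factor of $w_m$, and $\mathtt{0011}$ occurs cyclically only once. A palindromic factor of a conjugate therefore contains at most two special letters, and if it contains two, then it contains the unique occurrence of $\mathtt{0011}$. There are $2m$ special letters, and the bound follows.
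\end{proof}

Ravsky \cite{Ravsky} proved that every binary word of length $n\neq11$ is a product of at most $\lfloor n/6\rfloor+\lfloor(n+4)/6\rfloor+1$ palindromes, and his extremal words are also built from powers of a conjugate of $\mathtt{001011}$. For $n=|w_m|$ his bound is $2m+4$, so Theorem~\ref{thm:pal} is within five of the maximum over all binary words.

\section{Counting}

Let $N_d(n,k)$ be the number of primitive words of length $n$ over a $d$-letter alphabet that have at most $k$ unbordered conjugates. All implied constants in this section are absolute.

\begin{theorem}\label{thm:count}
For all $d\geq2$ and $2\leq k\leq n$,
\[\log N_d(n,k)=\Theta\Bigl(k\log^2\frac{2n}{k}+k\log d\Bigr).\]
\end{theorem}
\begin{proof}
We begin with the lower bound. Let $m=\lfloor k/2\rfloor$. The words $y\0^{n-m}$ with $|y|=m$ and $y\neq\0^m$ are primitive, since $m\leq n/2$, and they have at most $m+1\leq k$ unbordered points. Also $N_d(n,k)\geq2$. Hence $\log N_d(n,k)=\Omega(k\log d)$, which suffices when $n/k$ is bounded.

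For large $n/k$, let $J$ be the greatest integer with $m(J+2)2^J<n$. Choose integers $b_j$ with $2^{j-1}\leq b_j<2^j$ for $1\leq j\leq J$, and put
\[v_0=\1,\qquad v_j=v_{j-1}\0^{b_j}v_{j-1}.\]
These words arise from the rules of \cite{HM}. By induction, $|v_j|\leq(j+1)2^j$, and every interior point of $v_j$ is the center of a square contained in $\0^{b_j}v_j\0^{b_j}$. Indeed, the points inside the two copies of $v_{j-1}$ are covered by the induction hypothesis, and at the other points we use the roots $\0^{b_j}v_{j-1}$, $\0$ and $v_{j-1}\0^{b_j}$. Take $m$ independent choices $v^{(1)},\dots,v^{(m)}$ of $v_J$ and form the word
\[\0^g\,\0^{2^J}v^{(1)}\,\0^{2^J}v^{(2)}\cdots\0^{2^J}v^{(m)},\]
with $g\geq1$ chosen so that the length is $n$. This word has a unique longest cyclic run of zeros, so it is primitive. Only the $2m$ ends of the words $v^{(i)}$ can be unbordered points. Different choices give different words, and therefore
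\begin{equation}\label{eq:lower}
\log N_d(n,k)\geq\Bigl\lfloor\frac k2\Bigr\rfloor\frac{J(J-1)}2,\qquad J=\log\frac nk-O\Bigl(\log\log\frac nk\Bigr).
\end{equation}

We turn to the upper bound. Let $X_q$ be the set of conjugacy classes of words of length at most $n$ with $1\leq\nu_q\leq k$. Let $Q$ be the power of two with $n/2\leq Q<n$. Then
\[N_d(n,k)\leq n|X_Q|\quad\text{and}\quad|X_0|\leq2d^k.\]
For each $q\in\{1,2,4,\dots,Q\}$ we map $X_q$ to $X_{\lfloor q/2\rfloor}$ in two steps and bound the number of preimages. Put $\kappa=\min(k,n/q)>1$.

\step{Step 1.} This step is skipped if $q>n/k$. The points of $M_q$ cut the cyclic word into at most $k$ blocks. By Lemma~\ref{lem:block}, each block has least period at most $q$. From every block longer than $3q$ delete a whole number of least periods, so that its length becomes greater than $2q$ and at most $3q$.

The new block is both a prefix and a suffix of the old one. A point outside its interior therefore keeps its $q$ letters on each side. A point in its interior is at distance more than $q$ from one of its ends, so it has the same $q$ letters on each side as some interior point of the old block. Hence $M_q$ still consists exactly of the ends of the blocks. The least periods of the blocks are also unchanged, by the theorem of Fine and Wilf. So the original class is determined by the new word and the numbers of letters deleted from the blocks. For these numbers there are at most $\binom{n+k}{k}=2^{O(k\log(2n/k))}$ possibilities.

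Whether or not this step was skipped, the word now has length $\ell\leq3\kappa q$.

\step{Step 2.} Place a pointer at some point. For $p=q,q-1,\dots,\lfloor q/2\rfloor+1$ in turn, repeat the following as long as $p$ is a local period of the current word. If the local period at the pointer is $p$, replace the square $rr$ centered there by $r$, and put the pointer at the beginning of $r$. Otherwise move the pointer one letter to the right. By Lemma~\ref{lem:step}, the condition $1\leq\nu_p\leq k$ is preserved, and when we finish with $p$ we have $\nu_{p-1}=\nu_p$. The result thus lies in $X_{\lfloor q/2\rfloor}$. Each replacement deletes more than $q/2$ letters, so there are at most $\mu=\lfloor6\kappa\rfloor$ replacements in total.

We claim that there are at most $3\ell$ moves for each $p$. Initially let all points be unchecked. A point becomes \emph{checked} when the pointer leaves it by a move. After a replacement, the $p+1$ points of $r$, including its ends, are declared unchecked. By Lemma~\ref{lem:dup}\eqref{d1}, no checked point has local period $p$. The checked points always form an arc, possibly empty, that ends just before the pointer. So the pointer is at an unchecked point as long as the process continues. A move therefore decreases the number of unchecked points by one, while a replacement increases it by at most $p+1\leq2p$. There are at most $\ell/p$ replacements, and the claim follows.

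Altogether there are at most $3\ell q\leq9\kappa q^2$ moves. Step 2 can be undone if we know the final position of the pointer and, for each replacement, the value of $p$ and the number of moves since the previous replacement. The number of such records is at most
\[3\kappa q\,(q+1)^\mu\binom{\lfloor9\kappa q^2\rfloor+\mu}{\mu}=2^{O(\kappa\log2q)}.\]

\smallskip
It remains to add up the logarithms of the numbers of preimages. There are at most $\log(2n/k)$ values $q\leq n/k$, and each contributes $O(k\log(2n/k))$. A value $q>n/k$ contributes $O((n/q)\log2q)$, and the sum over these powers of two is $O(k\log(2n/k))$. Since also $\log n=O(k\log(2n/k))$, we obtain
\[\log N_d(n,k)\leq k\log d+O\bigl(k\log^2(2n/k)\bigr).\qedhere\]
\end{proof}

For $k=d=2$, the bound \eqref{eq:lower} has the correct constant. To prove this we use the explicit rules of \cite[Theorem 2]{HM}. Write a nonempty word as $u=(s_ut_u)^js_u$, where $j\geq0$, the length $|s_ut_u|$ is the least period of $u$, and $s_u$ is nonempty. The pairs $(u,v)$ of binary words for which $uv$ and $vu$ are the two unbordered conjugates of a fully bordered word are exactly those obtained from $(\0,\1)$ by exchanging the components and by the rules
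\[(u,v)\mapsto(s_ut_uu,v)\qquad\text{and}\qquad(u,v)\mapsto(u,vyv),\]
where $y$ is a border of $u$ with $|y|>|t_v|$. The first rule preserves $s_u$ and $t_u$, and the second gives $s_{vyv}=v$ and $t_{vyv}=y$; see the proof of \cite[Lemma 6]{HM}.

\begin{theorem}\label{thm:two}
The number of fully bordered words of length $n$ is
\[2^{\frac12\log^2n+O(\log n\log\log n)}.\]
\end{theorem}
\begin{proof}
The lower bound is \eqref{eq:lower}. For the upper bound it is enough to count the pairs $(u,v)$ as above with $|uv|=n$, where $u$ descends from $\0$ and $v$ from $\1$. Put $\lambda=\log n$.

Each rule replaces a component by a word whose longest border is the old component. Hence the borders of $u$ are exactly its earlier values, and likewise for $v$. Grouping the rules applied to the first component, we get $u=u_I$, where
\[u_0=\0^{e_0},\qquad u_i=(u_{i-1}y_i)^{e_i-1}u_{i-1}\quad(1\leq i\leq I).\]
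Here $e_0\geq1$, $e_i\geq2$ for $i\geq1$, and each $y_i$ is a border of $v$. The word $v$ has a description of the same kind. The \emph{rank} of $y_i$ is its position among the borders of $v$ ordered by length. By induction along a derivation, the pair $(u,v)$ is determined by the two sequences of exponents and the ranks of all inserted words.

We have $e_0\cdots e_I\leq n$. The sum of $(e_0\cdots e_I)^{-2}$ over all possible sequences is $\zeta(2)/(2-\zeta(2))<5$, so there are fewer than $5n^2$ sequences of exponents for each component. Fix both sequences. Let $2^\alpha$ be the largest exponent for $u$, and let $2^\beta$ be the largest exponent for $v$. Then $I\leq\lambda-\alpha+1$, and $v$ has at most $(\lambda+1)2^\beta$ borders. The word $u$ contains at least $2^j$ disjoint copies of $y_{I-j}$, and the rank of a border does not exceed its length. So the rank of $y_{I-j}$ is at most $\min\bigl(2^{\lambda-j},(\lambda+1)2^\beta\bigr)$. The logarithm of the number of choices of ranks for $u$ is therefore at most
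\[\sum_{0\leq j\leq\lambda-\alpha}\bigl(\min(\lambda-j,\beta)+\log(\lambda+1)\bigr)\leq\int_\alpha^\lambda\min(\xi,\beta)\,d\xi+O(\lambda\log\lambda).\]
The symmetric bound holds for $v$. Assuming without loss of generality that $\alpha\leq\beta$, we conclude by computing
\[\int_\alpha^\lambda\min(\xi,\beta)\,d\xi+\int_\beta^\lambda\min(\xi,\alpha)\,d\xi=(\alpha+\beta)\Bigl(\lambda-\frac{\alpha+\beta}2\Bigr)\leq\frac{\lambda^2}2.\qedhere\]
\end{proof}

\end{document}
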